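\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{sectsty}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Condition}

\allsectionsfont{\centering}

\providecommand{\M}{\mathcal{M}}
\providecommand{\F}{\mathcal{F}}
\providecommand{\U}{\mathbb{U}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\title{Four conjugates suffice for structures with stationary weak independence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

We lower the number of conjugates in the theorems of Tent and Ziegler \cite{TZ} and of Li \cite{Li19} on stationary (weak) independence relations from eight to four, which is optimal. As an application, every isometry of the Urysohn space is a product of four conjugates of any unbounded isometry.

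\section{Introduction}

Let $\M$ be a countable structure and $G=Aut(\M)$. A common way to prove that $G$ is simple is to show that its elements are products of boundedly many conjugates of any automorphism that moves points sufficiently freely. Building on work of Lascar \cite{Las} and of Macpherson and Tent \cite{MT}, Tent and Ziegler \cite{TZ} proved such a result, with eight conjugates, for structures with a stationary independence relation. In order to treat directed structures, Li removed the symmetry axiom and obtained the following theorem (see Definitions \ref{swir} and \ref{moves} for the terminology).

\begin{thm}\label{lithm}(\cite[Theorem 1.2]{Li19})
Let $\M$ be a countable structure with a stationary weak independence relation. If each of $g,g^{-1}\in G$ moves almost $R$-maximally and almost $L$-maximally, then every element of $G$ is a product of eight conjugates of $g$.
\end{thm}

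Li also showed that sixteen conjugates of $g^{\pm1}$ suffice if $g$ moves almost $R$-maximally and one of $g,g^{-1}$ moves almost $L$-maximally \cite[Corollaries 2.14 and 2.16]{Li19}. These results have since been applied to many structures, for instance in \cite{Li20} and \cite{BSWY}. The bounds of Tent and Ziegler and of Li are the ones recorded in the recent account \cite[Section 1.1]{BSWY}, and we know of no better ones in this generality.

Smaller bounds are known for particular structures. Bertram \cite{Ber} proved that every permutation of a countably infinite set is a product of four conjugates of any permutation of infinite support. Three conjugates do not always suffice there; see Droste \cite{Dro} and Moran \cite{Mor} for the exceptions. Truss \cite{Tru} obtained the bound three for the random graph. Our main theorem says that Bertram's bound holds in the full generality of Theorem \ref{lithm}.

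\begin{thm}\label{main}
Let $\M$ be a countable structure with a stationary weak independence relation. If each of $g,g^{-1}\in G$ moves almost $R$-maximally and almost $L$-maximally, then every element of $G$ is a product of four conjugates of $g$. The statement is false with three in place of four.
\end{thm}

We prove more in Theorem \ref{general}: the four factors may come from four different conjugacy classes, and three of them need only part of the hypothesis. It follows that Li's sixteen conjugates can be replaced by six (Corollary \ref{six}), and that three conjugates suffice for every element that itself moves almost $R$-maximally (Corollary \ref{three}).

The proofs in \cite{TZ} and \cite{Li19} show that the products of four conjugates form a comeagre set, and then write an arbitrary element as a product of two members of that set. We avoid this doubling by solving the equation $h_4h_3h_2h_1=f$ directly, through finite approximations. At each stage one factor is extended arbitrarily and the other three are adjusted to keep the equation true. The point is that this adjustment can be made so as to create the independence needed for the next stage, in which $h_2$ and $h_4$ exchange roles.

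The proof is given in Section 2. In Section 3 we check that four is optimal, improve the known bounds for free amalgamation classes and for Cherlin's directed examples, and treat the Urysohn space.

Our notation follows \cite{Li19}, whose results we cite with the numbering of the first version. We write $AB$ for $A\cup B$, and a finite tuple is identified with its set of entries when it occurs in a union or an independence statement. The pointwise stabiliser of $B$ in $G$ is $G_{(B)}$, and $g^b=bgb^{-1}$, so that $(g^a)^b=g^{ba}$. The \emph{type} $tp(x/B)$ of a finite tuple $x$ over a finite set $B$ is its $G_{(B)}$-orbit. If $p=tp(x/X)$, then $gp$ denotes $tp(gx/gX)$. Two facts will be used without comment: the type $gp$ depends only on $p$ and the restriction of $g$ to $X$; and if $b$ fixes $X\cup gX$ pointwise, then $g^b$ agrees with $g$ on $X$.

\section{Products of Four Conjugates}

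We begin with the definitions from \cite{Li19}, stating the axioms in the form used in \cite{Li20}.

\begin{dfn}\label{swir}
A ternary relation $A\ind_B C$ on the finite subsets of $\M$ is a \emph{stationary weak independence relation} if it has the following properties.
\begin{enumerate}[(i)]
\item Invariance: $A\ind_B C$ implies $gA\ind_{gB}gC$ for all $g\in G$.
\item Monotonicity: $A\ind_B CD$ implies $A\ind_B C$ and $A\ind_{BC}D$. Also, $AD\ind_B C$ implies $A\ind_B C$ and $D\ind_{AB}C$.
\item Transitivity: the converses of both implications in (ii) hold.
\item Existence: for every finite $C$, every type over $B$ has realisations $x,x'$ with $x\ind_B C$ and $C\ind_B x'$.
\item Stationarity: if $tp(x/B)=tp(x'/B)$, and either $x\ind_B C$ and $x'\ind_B C$, or $C\ind_B x$ and $C\ind_B x'$, then $tp(x/BC)=tp(x'/BC)$.
\end{enumerate}
It is a \emph{stationary independence relation} if moreover it is symmetric, that is, $A\ind_B C$ implies $C\ind_B A$.
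\end{dfn}

Elements of the base may be added to either side. Indeed, if $x\ind_B C$, take a realisation $x'$ of $tp(x/B)$ with $x'\ind_B BC$. Then $tp(x'/BC)=tp(x/BC)$ by Monotonicity and Stationarity, so $x\ind_B BC$ by Invariance. The other side is similar. This also shows that (iii) is equivalent to the Transitivity axiom of \cite{TZ} and \cite{Li19}.

\begin{dfn}\label{moves}
An automorphism $g$ \emph{moves almost $R$-maximally} if every type over every finite set $X$ has a realisation $x$ with $x\ind_X gx$. It \emph{moves almost $L$-maximally} if every such type has a realisation $x$ with $gx\ind_X x$.
\end{dfn}

Both properties are invariant under conjugation. Exchanging the two sides of $\ind$ gives another stationary weak independence relation and exchanges $R$ with $L$. We refer to this as \emph{duality}.

For the rest of the section, $\M$ is countable and carries a stationary weak independence relation. The next three lemmas are variants of Lemmas 2.7 and 2.9 of \cite{Li19}, which in turn come from Lemmas 3.5 and 3.6 of \cite{TZ}. We prove them in the form that we need.

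\begin{lem}\label{place}
Suppose $g$ moves almost $L$-maximally. For all finite sets $W,C$ and every tuple $x$, there is $b\in G_{(W)}$ with $g^b x\ind_W C$.
\end{lem}

\begin{proof}
Take a realisation $x'$ of $tp(x/W)$ with $gx'\ind_W x'$, and $b_1\in G_{(W)}$ with $b_1x'=x$. Then $y=g^{b_1}x$ satisfies $y\ind_W x$. By Existence there is $b_2\in G_{(Wx)}$ with $b_2y\ind_{Wx}C$. Invariance gives $b_2y\ind_W x$, so $b_2y\ind_W xC$ by Transitivity. Since $b_2y=g^{b_2b_1}x$, we can take $b=b_2b_1$.
\end{proof}

\begin{lem}\label{push}
Let $g\in G$, let $X,W,C$ be finite sets with $X\cup gX\subseteq W$, and let $x$ be a tuple.

I. If $g^{-1}$ moves almost $R$-maximally and $x\ind_X W$, then there is $b\in G_{(W)}$ with $g^bx\ind_{gX}C$.

II. If $g^{-1}$ moves almost $L$-maximally and $W\ind_X x$, then there is $b\in G_{(W)}$ with $C\ind_{gX}g^bx$.
\end{lem}

\begin{proof}
By duality it is enough to prove I. Put $Y=gX$ and $Z=W\cup gW$. Take a realisation $y_0$ of $g\,tp(x/X)$ with $y_0\ind_Y Z$. By the hypothesis on $g^{-1}$, there is a realisation $y$ of $tp(y_0/Z)$ such that $y\ind_Z x'$, where $x'=g^{-1}y$. Invariance and Transitivity give
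\begin{equation}\label{pusheq}
y\ind_Y Zx'.
\end{equation}
In particular $y\ind_Y gW$, and so $x'\ind_X W$. As $tp(x'/X)=tp(x/X)$, Stationarity provides $b_1\in G_{(W)}$ with $b_1x'=x$. Put $y_1=b_1y=g^{b_1}x$. By (\ref{pusheq}), $y_1\ind_Y Wx$. Choose $b_2\in G_{(Wx)}$ with $b_2y_1\ind_{Wx}C$. Then $b_2y_1\ind_Y WxC$ by Invariance and Transitivity, and $b_2y_1=g^{b_2b_1}x$. So $b=b_2b_1$ works.
\end{proof}

\begin{lem}\label{join}
Suppose $g$ moves almost $R$-maximally, $X$ is finite and $Y=gX$. Let $x,y$ be tuples with $g\,tp(x/X)=tp(y/Y)$, $x\ind_X Yy$ and $y\ind_Y X$. Then $g^bx=y$ for some $b\in G_{(XY)}$.
\end{lem}

\begin{proof}
Apply Lemma \ref{push}.I to $g^{-1}$, with $Y,XY,Yy,y$ in place of $X,W,C,x$. We get $b_1\in G_{(XY)}$ such that $x'=(g^{b_1})^{-1}y$ satisfies $x'\ind_X Yy$. Since $tp(x'/X)=tp(x/X)$, Stationarity gives $b_2\in G_{(XYy)}$ with $b_2x'=x$. Then $g^{b_2b_1}x=b_2g^{b_1}x'=y$.
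\end{proof}

Without symmetry we will need a tuple that lies on the left of one set and on the right of another. The following lemma produces it by using both parts of Lemma \ref{push} in succession.

\begin{lem}\label{twosided}
Suppose $g^{-1}$ moves almost $R$-maximally and almost $L$-maximally. Let $X,U,P,Q,Z,C$ be finite sets with $gX\subseteq Q$, $XUPQ\subseteq Z$,
\[ Q\ind_X U \qquad\text{and}\qquad P\ind_{XU}Q, \]
and let $z$ enumerate $Z$. Then there is $b\in G_{(XQ)}$ such that $y=(g^b)^{-1}z$ satisfies
\[ y\ind_X U,\qquad P\ind_{XU}y,\qquad y\ind_Z C. \]
\end{lem}

\begin{proof}
Put $Y=gX$. Apply Lemma \ref{push}.II with $W=XQ$ to an enumeration of $U$. This gives $b_1\in G_{(XQ)}$ such that, for $k_1=g^{b_1}$ and $V=k_1U$,
\begin{equation}\label{two1}
Z\ind_Y V.
\end{equation}
As $Y\subseteq XUQ\subseteq Z$ and $P\subseteq Z$, Monotonicity gives $P\ind_{XUQ}V$. Together with $P\ind_{XU}Q$, this yields $P\ind_{XU}W'$, where $W'=XUQV$.

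The set $W'$ contains both $XU$ and $k_1(XU)=YV$. So Lemma \ref{push}.I, applied to $k_1$ and an enumeration of $P$, gives $b_2\in G_{(W')}$ such that $k_2=k_1^{b_2}$ satisfies
\begin{equation}\label{two2}
k_2P\ind_{YV}Z.
\end{equation}
Now $k_2$ agrees with $k_1$ on $XU$. Put $y'=k_2^{-1}z$. Applying $k_2^{-1}$ to (\ref{two1}) and (\ref{two2}), we obtain $y'\ind_X U$ and $P\ind_{XU}y'$.

Finally choose $b_3\in G_{(Z)}$ with $b_3y'\ind_Z C$, and put $b=b_3b_2b_1\in G_{(XQ)}$. Since $b_3$ fixes $z$, we have $(g^b)^{-1}z=b_3y'$. Since $b_3$ fixes $XUP$ pointwise, the two relations just obtained for $y'$ also hold for $b_3y'$.
\end{proof}

We now introduce the finite approximations to a solution of $h_4h_3h_2h_1=f$.

\begin{dfn}\label{frame}
Let $f\in G$. An \emph{$f$-frame} is a sequence
\[ \F=(h_1,h_2,h_3,h_4;\ A_0,A_1,A_2,A_3,A_4) \]
of automorphisms $h_i$ and finite sets $A_i$ such that $h_iA_{i-1}=A_i$ for $1\le i\le4$, and $h_4h_3h_2h_1$ agrees with $f$ on $A_0$. It is \emph{good} if
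\[ A_0\ind_{A_1}A_2A_3\qquad\text{and}\qquad A_3\ind_{A_2}A_1. \]
An \emph{extension} of $\F$ \emph{via} $(b_1,\dots,b_4)$ is an $f$-frame $(h_1^{b_1},\dots,h_4^{b_4};B_0,\dots,B_4)$ with $b_i\in G_{(A_{i-1}A_i)}$ and $A_i\subseteq B_i$ for all $i$. The \emph{mirror} of $\F$ is
\[ \F^*=\big((h_1^f)^{-1},h_4^{-1},h_3^{-1},h_2^{-1};\ fA_1,A_4,A_3,A_2,A_1\big). \]
\end{dfn}

The mirror is an $f^{-1}$-frame. Indeed, $A_4=fA_0$, and for $a\in A_0$ the four maps of $\F^*$ send $fh_1a$ successively to $fa$, $h_3h_2h_1a$, $h_2h_1a$ and $h_1a$. Taking the mirror of this $f^{-1}$-frame gives back $\F$. If $\mathcal K$ extends $\F^*$ via $(d_1,d_2,d_3,d_4)$, then $\mathcal K^*$ extends $\F$ via $(f^{-1}d_1f,d_4,d_3,d_2)$. Note also that $\F^*$ is good exactly when
\begin{equation}\label{mirrorgood}
fA_1\ind_{A_4}A_3A_2\qquad\text{and}\qquad A_2\ind_{A_3}A_4.
\end{equation}

The next proposition is the main step of the proof.

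\begin{prop}\label{step}
Let $\F=(h_1,\dots,h_4;A_0,\dots,A_4)$ be a good $f$-frame. Suppose that $h_1$ moves almost $L$-maximally, $h_2$ moves almost $R$-maximally, and $h_3^{-1}$ does both. Let $E$ be a finite set. Then $\F$ has an extension $\F'$ via some $(b_1,b_2,b_3,1)$, with sets $B_0,\dots,B_4$, such that the mirror of $\F'$ is good and
\[ E\cup b_1E\subseteq B_0,\qquad E\cup b_3E\subseteq B_3. \]
\end{prop}

\begin{proof}
Step 1. We first put copies of $E$ in independent position. Choose $c\in G_{(A_2A_3)}$ with $cE\ind_{A_2A_3}A_1$. Since $A_3\ind_{A_2}A_1$, Transitivity gives $(A_3\cup cE)\ind_{A_2}A_1$. Next choose $c'\in G_{(A_1A_2A_3)}$ with $A_0\ind_{A_1A_2A_3}c'cE$, and put $c_3=c'c$ and $Q=A_3\cup c_3E$. Then $Q\ind_{A_2}A_1$ by Invariance, and $A_0\ind_{A_1}A_2Q$ by Transitivity. Finally choose $c_1\in G_{(A_0A_1)}$ with $c_1E\ind_{A_0A_1}A_2Q$, and put $P=A_0\cup c_1E$. By Transitivity again, we have
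\begin{equation}\label{PQ}
P\ind_{A_1}A_2Q\qquad\text{and}\qquad Q\ind_{A_2}A_1.
\end{equation}

Step 2. Define
\[ B_3=EPA_1A_2Q\ \cup\ h_4^{-1}f(EPA_1),\qquad B_4=h_4B_3,\qquad B_0=f^{-1}B_4. \]
Then $EPA_1\subseteq B_0$. Let $x_3$ enumerate $B_3$. The tuple $x_0=f^{-1}h_4x_3$ enumerates $B_0$. Since $f^{-1}h_4$ and $(h_3h_2h_1)^{-1}$ agree on $A_3$,
\begin{equation}\label{types}
h_3h_2h_1\,tp(x_0/A_0)=tp(x_3/A_3).
\end{equation}

Step 3. By (\ref{PQ}) and Monotonicity, Lemma \ref{twosided} applies to $h_3^{c_3}$ with $X=A_2$, $U=A_1$, $Z=B_3$ and $C=B_4$. It gives $d_3\in G_{(A_2Q)}$ such that, for $b_3=d_3c_3$ and $x_2=(h_3^{b_3})^{-1}x_3$,
\begin{equation}\label{x2}
x_2\ind_{A_2}A_1,\qquad P\ind_{A_1A_2}x_2,\qquad x_2\ind_{B_3}B_4.
\end{equation}
Here $b_3\in G_{(A_2A_3)}$ and $b_3E=c_3E\subseteq B_3$. From $P\ind_{A_1}A_2$ and the middle relation of (\ref{x2}), we get
\begin{equation}\label{Px2}
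P\ind_{A_1}A_2x_2.
\end{equation}

Step 4. Apply Lemma \ref{place} to $h_1^{c_1}$ and $x_0$, with $W=PA_1$ and
\[ C=B_0\ \cup\ A_2x_2\ \cup\ f^{-1}(B_3x_2). \]
It gives $d_1\in G_{(PA_1)}$ such that, for $b_1=d_1c_1$ and $x_1=h_1^{b_1}x_0$,
\begin{equation}\label{x1}
x_1\ind_{PA_1}C.
\end{equation}
Here $b_1\in G_{(A_0A_1)}$ and $b_1E=c_1E\subseteq B_0$.

Step 5. By (\ref{x1}) we have $x_1\ind_{PA_1}A_2x_2$. Combining this with (\ref{Px2}) by Transitivity gives $Px_1\ind_{A_1}A_2x_2$, and hence
\[ x_1\ind_{A_1}A_2x_2. \]
We also have $x_2\ind_{A_2}A_1$ by (\ref{x2}). Moreover $h_1^{b_1}$ agrees with $h_1$ on $A_0$ and $h_3^{b_3}$ agrees with $h_3$ on $A_2$, so (\ref{types}) implies $h_2\,tp(x_1/A_1)=tp(x_2/A_2)$. By Lemma \ref{join}, there is $b_2\in G_{(A_1A_2)}$ with $h_2^{b_2}x_1=x_2$.

Step 6. Let $B_1$ and $B_2$ be the sets of entries of $x_1$ and $x_2$. They contain $A_1$ and $A_2$ respectively, and
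\[ h_4h_3^{b_3}h_2^{b_2}h_1^{b_1}x_0=h_4x_3=fx_0. \]
So we have an extension $\F'$ of $\F$ via $(b_1,b_2,b_3,1)$. It remains to check (\ref{mirrorgood}) for $\F'$. Since $PA_1\subseteq B_0\subseteq C$, Monotonicity applied to (\ref{x1}) gives $B_1\ind_{B_0}f^{-1}(B_3B_2)$. Acting by $f$, we get $fB_1\ind_{B_4}B_3B_2$. The relation $B_2\ind_{B_3}B_4$ is the last part of (\ref{x2}).
\end{proof}

To apply the proposition both to a frame and to its mirror, we need the following hypothesis on four automorphisms. It is preserved when each of them is replaced by a conjugate.

\begin{con}\label{cond}
The automorphisms $g_1,g_2,g_3,g_4$ satisfy:
\begin{enumerate}[(i)]
\item $g_1$ and $g_1^{-1}$ move almost $L$-maximally;
\item $g_2$ and $g_4^{-1}$ move almost $R$-maximally;
\item each of $g_3,g_3^{-1}$ moves almost $R$-maximally and almost $L$-maximally.
\end{enumerate}
\end{con}

\begin{prop}\label{double}
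Let $\F$ be a good $f$-frame whose automorphisms satisfy Condition \ref{cond}, and let $E$ be finite. Then $\F$ has a good extension via some $(t_1,\dots,t_4)$, with sets $C_0,\dots,C_4$, such that $E\subseteq C_0$ and
\[ E\cup t_iE\subseteq C_{i-1}C_i\qquad(1\le i\le4). \]
\end{prop}

\begin{proof}
Let $\F'$, $b_i$ and $B_i$ be given by Proposition \ref{step}. The mirror of $\F'$ is a good $f^{-1}$-frame. Its first three automorphisms are conjugate to $h_1^{-1},h_4^{-1},h_3^{-1}$, where $h_1,\dots,h_4$ are the automorphisms of $\F$. By Condition \ref{cond}, we can therefore apply Proposition \ref{step} to it, with the finite set $E\cup b_2E$. Call the resulting extension $\mathcal K$.

Then $\mathcal K^*$ is a good $f$-frame. It extends $\F'$ via some $(s_1,1,s_3,s_4)$ with $s_i\in G_{(B_{i-1}B_i)}$, and its sets $C_0,\dots,C_4$ satisfy $E\cup b_2E\subseteq C_2$. Thus $\mathcal K^*$ extends $\F$ via
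\[ (t_1,t_2,t_3,t_4)=(s_1b_1,\ b_2,\ s_3b_3,\ s_4). \]
The required inclusion for $i=2$ has just been noted. The others hold because $s_1$ fixes $B_0\supseteq E\cup b_1E$ pointwise, while $s_3$ and $s_4$ fix $B_3\supseteq E\cup b_3E$ pointwise.
\end{proof}

\begin{thm}\label{general}
Let $g_1,\dots,g_4\in G$ satisfy Condition \ref{cond}. For every $f\in G$ there are $a_1,\dots,a_4\in G$ with
\[ f=g_4^{a_4}g_3^{a_3}g_2^{a_2}g_1^{a_1}. \]
\end{thm}

\begin{proof}
Enumerate $\M$ as $e_0,e_1,\dots$. We construct good $f$-frames $\F_n$, each extending the previous one, with automorphisms $g_i^{a_{i,n}}$ and sets $A_{i,n}$. For $\F_0$, take all $a_{i,0}=1$ and all $A_{i,0}=\emptyset$. Given $\F_n$, apply Proposition \ref{double} with
\[ E=\{e_n,\ a_{1,n}e_n,\ \dots,\ a_{4,n}e_n\}. \]
Let $\F_{n+1}$ be the resulting extension, and put $a_{i,n+1}=t_ia_{i,n}$.

Both $e_n$ and $a_{i,n+1}e_n$ lie in $A_{i-1,n+1}\cup A_{i,n+1}$. This set is fixed pointwise by the element $t_i$ of every later stage. Hence $a_{i,m}e_n$ and $a_{i,m}^{-1}e_n$ do not depend on $m$ for $m>n$. It follows that $(a_{i,m})_m$ converges pointwise to an automorphism $a_i$ of $\M$.

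For $m>n$ we have $e_n\in A_{0,m}$, so $g_4^{a_{4,m}}\cdots g_1^{a_{1,m}}e_n=fe_n$. The group operations are continuous for pointwise convergence, so $g_4^{a_4}\cdots g_1^{a_1}e_n=fe_n$ for every $n$.
\end{proof}

Taking $g_1=\dots=g_4=g$ proves the first assertion of Theorem \ref{main}. The second is Proposition \ref{sharp} below. We now draw some consequences from the freedom to choose the $g_i$ differently.

\begin{coro}\label{three}
Let $g$ be as in Theorem \ref{main}. Every $f\in G$ that moves almost $R$-maximally is a product of three conjugates of $g$.
\end{coro}

\begin{proof}
Condition \ref{cond} holds for $g_1=g_2=g_3=g$ and $g_4=f^{-1}$. Applying Theorem \ref{general} to the identity element, we see that a conjugate of $f$ is a product of three conjugates of $g$. Hence so is $f$.
\end{proof}

The next lemma is due to Li \cite[Lemmas 2.13 and 2.15]{Li19}. We include a short proof based on Lemma \ref{push}.

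\begin{lem}\label{comm}
Suppose $g$ moves almost $R$-maximally and one of $g,g^{-1}$ moves almost $L$-maximally. Then there is $k\in G$ such that each of $c_k=g^{-1}g^k$ and $c_k^{-1}$ moves almost $R$-maximally and almost $L$-maximally.
\end{lem}

\begin{proof}
We claim that if $v\in G$ moves almost $R$-maximally and $u\in G$ is arbitrary, then so does $uv^k$ for comeagre many $k$ in the Polish group $G$.

Fix a type $p$ over a finite set $X$; there are only countably many such pairs. Let $O$ be the set of $k$ such that $x\ind_X uv^kx$ for some realisation $x$ of $p$. This set is open. To see that it is dense, let $k\in G$, put $h=v^k$ and $Y=hX$, and let $W\supseteq XY$ be finite. Take a realisation $y$ of $hp$ with $y\ind_Y W$. Lemma \ref{push}.I, applied to $h^{-1}$, gives $b\in G_{(W)}$ such that $x=(h^b)^{-1}y$ satisfies $x\ind_X uy$. Now $x$ realises $p$ and $uv^{bk}x=uy$, so $bk\in O$. The sets $G_{(W)}k$ form a neighbourhood basis at $k$, so the claim follows. By duality it also holds with $L$ in place of $R$.

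Note that $c_k^{-1}$ is conjugate to $c_{k^{-1}}$, and that $k\mapsto k^{-1}$ preserves comeagre sets. So for each of $R$ and $L$, it suffices to show that one of $c_k$, $c_k^{-1}$ has the property for comeagre many $k$. For $R$, apply the claim with $v=g$ and $u=g^{-1}$. If $g$ moves almost $L$-maximally, the same choice works for $L$. Otherwise take $v=g^{-1}$ and $u=g$, and observe that $g(g^{-1})^k$ is conjugate to $c_k^{-1}$. The Baire category theorem completes the proof.
\end{proof}

\begin{coro}\label{six}
Suppose $g$ moves almost $R$-maximally and one of $g,g^{-1}$ moves almost $L$-maximally. Then every element of $G$ is a product of six factors, three conjugate to $g$ and three conjugate to $g^{-1}$.
\end{coro}

\begin{proof}
With $c_k$ as in Lemma \ref{comm}, apply Theorem \ref{general} to $g_1=g_3=c_k$, $g_2=g$ and $g_4=g^{-1}$.
\end{proof}

In the symmetric case the four hypotheses of Theorem \ref{main} reduce to one.

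\begin{lem}\label{symm}
Suppose $\ind$ is symmetric and $g$ moves almost $R$-maximally. Then each of $g,g^{-1}$ moves almost $R$-maximally and almost $L$-maximally.
\end{lem}

\begin{proof}
By symmetry the properties for $R$ and $L$ coincide, so we need only consider $g^{-1}$. Let $p$ be a type over $X$, and put $Y=g^{-1}X$ and $Z=XY\cup g^{-1}Y$. By Existence and the hypothesis on $g$, there is a realisation $y$ of $g^{-1}p$ with $y\ind_Y Z$ and $y\ind_Z x$, where $x=gy$ realises $p$. Then $y\ind_Y Zx$, so $y\ind_{XY}x$ and, by symmetry, $x\ind_{XY}y$. Acting by $g$ on $y\ind_Y g^{-1}Y$ gives $x\ind_X Y$. By Transitivity, $x\ind_X y$, that is, $x\ind_X g^{-1}x$.
\end{proof}

In the terminology of \cite{TZ}, an automorphism $g$ \emph{moves maximally} if every type over a finite set $X$ has a realisation $x$ with $x\ind_X (gX\cup gx)$ and $xX\ind_{gX}gx$. Such a $g$ moves almost $R$-maximally. Hence Lemma \ref{symm} and Theorem \ref{general} give the following improvement of \cite[Corollary 2.10]{TZ}.

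\begin{coro}\label{tz}
Let $\M$ be a countable structure with a stationary independence relation. If $g$ moves almost $R$-maximally, and in particular if $g$ moves maximally, then every element of $G$ is a product of four conjugates of $g$.
\end{coro}

\section{Examples}

We first complete the proof of Theorem \ref{main}. Let $\M$ be a countably infinite set with no structure, and let $A\ind_B C$ mean $A\cap C\subseteq B$. This is a stationary independence relation. Let $g$ be an involution without fixed points. A type over a finite set $X$ has a realisation $x$ whose distinct entries outside $X$ lie in distinct $g$-orbits disjoint from $X$, and then $x\ind_X gx$. So $g$ satisfies the hypothesis of Theorem \ref{main}. The following fact is known (see \cite{Mor}), and we recall the argument.

\begin{prop}\label{sharp}
A $3$-cycle is not a product of three or fewer conjugates of $g$.
\end{prop}

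\begin{proof}
Let $r,s$ be involutions without fixed points. A cycle of $rs$ of finite length $n$ lies in an $\langle r,s\rangle$-orbit of size $2n$, which splits into two $n$-cycles of $rs$. So no finite cycle length occurs exactly once in $rs$.

Let $t=(1\,2\,3)$. Clearly $t$ is not conjugate to $g$, and by the above it is not a product of two conjugates of $g$. Suppose $t=rsu$ with $r,s,u$ conjugate to $g$, so that $tu=rs$. If $u$ moves each of $1,2,3$ outside $\{1,2,3\}$, then $tu$ has exactly one $6$-cycle. Otherwise $u$ exchanges two of these three points, and $tu$ has exactly one fixed point. Both cases are impossible.
\end{proof}

Next we consider two families of simple automorphism groups.

\begin{coro}\label{families}
Let $1\neq g\in G=Aut(\M)$.
\begin{enumerate}[(i)]
\item Suppose $\M$ is the Fra\"iss\'e limit of a free amalgamation class of relational structures, $G$ is transitive and $G\neq Sym(\M)$. Then every element of $G$ is a product of $8$ conjugates of $g^{\pm1}$.
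\item Suppose $\M$ is one of Cherlin's directed examples \#8, \#9, \#10 from the appendix of \cite{Che}. Then every element of $G$ is a product of $24$ conjugates of $g^{\pm1}$.
\end{enumerate}
\end{coro}

\begin{proof}
In (i), free amalgamation defines a stationary independence relation, and some commutator $[g,h]$ moves maximally \cite[Lemma 5.1 and Corollary 5.2]{TZ}. Apply Corollary \ref{tz} to it.

In (ii), by \cite[Theorem 3.10(ii)]{Li19} there are a stationary weak independence relation on $\M$ and $h,k\in G$ such that $[[h,g],k]$ moves almost $R$-maximally and almost $L$-maximally. This element is a product of four conjugates of $g^{\pm1}$. Apply Corollary \ref{six} to it.
\end{proof}

The corresponding bounds given by \cite{TZ} and \cite{Li19} are $16$ and $64$.

Our last example is the complete Urysohn space $\U$. Let $G$ be its isometry group. An isometry $g$ is \emph{unbounded} if the function $x\mapsto d(x,gx)$ is unbounded. For non-empty $B$, write $A\ind_B C$ if for all $a\in A$ and $c\in C$ there is $b\in B$ with $d(a,c)=d(a,b)+d(b,c)$. We use two facts from \cite{TZ}. This relation is symmetric and satisfies the axioms of Definition \ref{swir} over non-empty bases (Sections 2 and 4 there). Every unbounded isometry moves maximally, where only types over non-empty finite sets are considered (Proposition 4.1 there). Tent and Ziegler deduced the following theorem with eight in place of four.

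\begin{thm}\label{urysohn}
If $g$ is an unbounded isometry of $\U$, then every isometry of $\U$ is a product of four conjugates of $g$.
\end{thm}

\begin{proof}
Lemmas \ref{place}--\ref{twosided} and \ref{symm} and Propositions \ref{step} and \ref{double} do not use countability. If the sets of the given frame are non-empty, then so is every base that occurs in the proofs of the two propositions and in the lemmas as applied there. Thus Proposition \ref{double} applies to good frames in $\U$ with non-empty sets whose automorphisms are conjugates of $g$.

Fix $f\in G$. We need one such $f$-frame to start from. The function $x\mapsto d(x,gx)$ is continuous and unbounded on the connected space $\U$, so it takes every value in some interval $[r,\infty)$. By homogeneity, whenever $d(u,u')\geq r$ some conjugate of $g$ maps $u$ to $u'$. Fix $u_0\in\U$, put $u_4=fu_0$, and take $\ell>r+d(u_0,u_4)$. Choose $u_1,u_2,u_3$ with $d(u_i,u_j)=|i-j|\ell$ for $0\le i,j\le3$. Then $d(u_3,u_4)\geq 3\ell-d(u_0,u_4)\geq r$. So there are conjugates $h_i=g^{a_{i,0}}$ with $h_iu_{i-1}=u_i$ for $1\le i\le4$. With $A_i=\{u_i\}$, these form a good $f$-frame $\F_0$.

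Now run the construction in the proof of Theorem \ref{general}, starting from $\F_0$ and using a dense sequence $e_0,e_1,\dots$ in $\U$. For each $i$ and $n$, the points $a_{i,m}e_n$ and $a_{i,m}^{-1}e_n$ are eventually constant in $m$. Since the $a_{i,m}$ are isometries and $\U$ is complete, the sequences $(a_{i,m})_m$ and $(a_{i,m}^{-1})_m$ converge pointwise to mutually inverse isometries $a_i$ and $a_i^{-1}$. As before, $g^{a_4}g^{a_3}g^{a_2}g^{a_1}$ agrees with $f$ at every $e_n$. By density the two isometries are equal.
\end{proof}

\section{Further Work}

Theorem \ref{main} gives the best constant valid for all structures, but three questions remain. First, we do not know whether six is optimal in Corollary \ref{six}. Second, our example for optimality is the pure set, and three conjugates may be enough for particular structures such as the Urysohn space, as they are for the random graph \cite{Tru}. Third, \cite[Theorem 2.7]{TZ} also covers independence relations defined only over non-empty bases, provided $G$ has a dense conjugacy class. In that setting our argument gives four conjugates for every $f$ that has a good $f$-frame with non-empty sets and automorphisms conjugate to $g$. We constructed such frames for the Urysohn space, but we have not shown that they always exist.

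\end{document}
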